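\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Two thresholds and the shape of the peaks in the efficient regime of the ``El Farol'' bar model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{De Cara, Pla and Guinea found numerically that the attendance histogram of the minority game has, in the efficient regime, a central peak of weight one half and a seemingly self-similar family of side peaks. We analyze this structure rigorously, for the original game with $N$ agents, memory $m$, quenched strategies and real histories, and at infinite times. Two scales appear beyond the usual $2^m$. The period-two rule that creates the peaks is exact if $N\ge C4^m$, and this is sharp up to the constant. The side peaks become resolved at $N=8^{m+o(m)}$. For fixed $m$ we obtain the limiting histogram. It has only two levels of structure, its central peak is not Gaussian, and neither the weight on each side nor the volatility is self-averaging.}
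\maketitle

\section{Introduction}

Agents who learn from the same record tend to make the same mistakes. Arthur's bar problem~\cite{arthur} isolates this effect, and the minority game of Challet and Zhang~\cite{CZ} is its standard formulation. An odd number $N$ of agents choose repeatedly between two options, and the smaller group wins. Each agent owns $s$ random tables which turn the last $m$ outcomes into a choice. Every table that predicts the outcome earns a point. Agents follow their best table and break ties at random.

Savit, Manuca and Riolo~\cite{savit} organized the phase diagram by $\rho=2^m/N$. De Cara, Pla and Guinea~\cite{CPG} examined the efficient region, $\rho\ll1$. They reported a Gaussian central peak of weight $1/2$ and width $\sqrt N/2$, and a weight $1/4$ on each side of it. For very small $\rho$ the sides split into a pattern which looked self-similar. Their explanation, in terms of a few anticorrelated strategies, was qualitative.

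The mechanism has since been identified. Manuca et al.~\cite{manuca} observed that an even occurrence of a history tends to reverse the outcome of the preceding odd one. They estimated that this period-two dynamics dominates for $N>2^m$, and found large variations of the volatility between samples. Acosta et al.~\cite{acosta}, building on~\cite{caridi}, proved that the reversal is certain in the full strategy game, which contains one copy of every possible agent. They obtained the peak positions for $s=2$, and approximated the real game by binomial sampling in each state. Wawrzyniak and Wi\'slicki~\cite{WW} gave a finite Markov chain for $Ns\gg2^{2^m}$. They solved it for $m=1$ with unbiased transitions, and remarked that the true probabilities may depend on the sample. The description by scores and de Bruijn paths is developed in~\cite{JHJ}. Generating functional methods~\cite{coolen} treat $N\to\infty$ at fixed $\rho$, where individual side peaks are not resolved.

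What these approaches leave uncontrolled is that the same quenched strategies determine both the attendance in each state and the states that are visited. Over an infinite run the game could select states with atypical attendance. We bound this selection along all possible paths at once. We also show that it can really occur, and that it sets the threshold for strict period-two dynamics.

Section~\ref{s:game} states the results. Section~\ref{s:interp} explains the positions of the peaks and the constraints on the histories. The two thresholds are proved in sections~\ref{s:rule} and~\ref{s:width}, and section~\ref{s:fixed} treats fixed memory. Conclusions follow.

\section{Minority game.\label{s:game}}

Let $P=2^m$ and fix $s\ge2$. Agent $i$ holds tables $a_{i1},\dots,a_{is}\in\{\pm1\}^P$, all entries being independent fair signs. The entries at a history $\mu$ form \emph{column} $\mu$. If $A_t$ is the sum of the votes, the attendance is $(N+A_t)/2$ and the outcome is $w_t=-\mathrm{sgn}\,A_t$. The history is $\mu_t=(w_{t-m},\dots,w_{t-1})$, with $\mu_0$ arbitrary. Define $u_t\in\mathbb Z^P$ by
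\[
u_t(\mu)=\sum_{0\le j<t,\ \mu_j=\mu}w_j .
\]
A table $a$ has earned $(t+a\cdot u_t)/2$ points, so we call $a\cdot u_t$ its score and $(\mu_t,u_t)$ the state. An agent's tables of highest score are its \emph{leaders}. At each step every agent draws a fresh uniform ranking of its tables and plays the first leader.

Put $\eta_t=u_t(\mu_t)$ and $K_t=|u_t|^2$. A step is an \emph{opening} if $\eta_t=0$ and a \emph{closing} otherwise. A path starting with $u\in Q=\{-1,0,1\}^P$ is \emph{strict} if $w_t=-\eta_t$ at every closing. It then stays in $Q$, and $K_t$ counts the open histories. The game is strict if every resolution of the ties gives a strict path. This is the strict period-two dynamics of~\cite{acosta}.

Positive constants $c,C$ depend only on $s$, and $C_\varepsilon$ also on $\varepsilon$. They may change from line to line. ``With high probability'' refers to the draw of the tables as $m\to\infty$, uniformly in the stated range of $N$. The frequency of a set of steps is its upper density in an infinite run. Statements about frequencies hold almost surely in the rankings.

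\begin{theorem}\label{t:rule}
(a) If $N\ge C4^m$, the game is strict with probability at least $1-e^{-cN/P}$. On the same event, openings and closings each have frequency $1/2$, and $\eta_tA_t\ge cN/\sqrt P$ at every closing.

(b) If $C2^{3m/2}\le N\le c4^m$, then with high probability the game is not strict.
\end{theorem}

Let $M_K$ be the expected maximum of $s$ independent sums of $K$ fair signs, and set
\begin{equation}
r_K=M_K/K,\qquad g_K=r_K-r_{K+1}.
\end{equation}
The predicted peaks are at $A=0$ and $A=\pm Nr_K$, $1\le K\le P$, with spacings $Ng_K$. The distance of the attendance from its own peak is measured by
\[
D_t=A_t-N\eta_tr_{K_t},
\]
where the last term is zero at openings.

\begin{theorem}\label{t:width}
Fix $0<\varepsilon<1$ and let $N\ge C4^m$. The following hold with high probability.

(a) $|D_t|\le C_\varepsilon\sqrt{mN}$, except with frequency at most $\varepsilon$.

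(b) Let $\delta=\exp(-C_\varepsilon\sqrt{m\ln m})$. If $N\ge4^m/\delta^2$, then $|D_t|\ge\delta\sqrt N$, except with frequency at most $\varepsilon$.

(c) Shifting the long-run attendance histogram by $j$ agents changes it by at most $C(|j|P^{1/4}N^{-1/2}+m/P)$ in total variation.
\end{theorem}

Thus the openings form a central peak of weight $1/2$, separated from the closings by a gap much larger than its width. We say that the side peaks are \emph{resolved} if $|D_t|$ is small compared with the local spacing.

\begin{corollary}\label{c:res}
Let $N=2^{\theta m+o(m)}$ with $\theta>2$, and fix $0<\varepsilon<1$. With high probability, all closings outside a set of frequency at most $\varepsilon$ satisfy
\[
\frac{|D_t|}{Ng_{K_t}}\le\varepsilon\ \ \text{if }\theta>3,\qquad
\frac{|D_t|}{Ng_{K_t}}\ge\frac1\varepsilon\ \ \text{if }\theta<3 .
\]
\end{corollary}

For fixed $m$ we can give the whole histogram. Let $\mathcal X$ be the finite set of states reached from $(\mu_0,0)$ by strict paths. For $x\in\mathcal X$ let $f_x$ be the vote of one agent in state $x$, averaged over its ranking. Let $(G_x)$ be a centered Gaussian vector with covariance $\mathrm{Cov}(f_x,f_y)$, and put $v_x=1-\E f_x^2$. Consider the chain on $\mathcal X$ which is strict at closings and, at an opening $x$, gives the outcome $+1$ with probability
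\begin{equation}\label{e:coin}
\Phi(-G_x/\sqrt{v_x}).
\end{equation}
Here $\Phi$ is the normal distribution function.

\begin{theorem}\label{t:fixed}
This chain has a unique stationary law $\pi_G$, which is positive on $\mathcal X$. For fixed $m\ge1$ and $N\to\infty$, the long-run empirical law of the state and of $D_t/\sqrt N$ converges in distribution to
\begin{equation}\label{e:mix}
\sum_{x\in\mathcal X}\pi_G(x)\;\delta_x\otimes\mathcal N(G_x,v_x).
\end{equation}
In this limit:

(a) the central peak is almost surely not Gaussian;

(b) the total weight of the right-hand peaks is random, with support $[0,1/2]$;

(c) $\sigma^2/N^2$ is a nonconstant random variable, where $\sigma^2$ is the time average of $A_t^2/4$.
\end{theorem}

The hierarchy seen in~\cite{CPG} therefore has two levels. There are finitely many peaks on the scale $N$, and each is a finite Gaussian mixture on the scale $\sqrt N$. The components have positive variance, except in the outermost peaks, $K=1$.

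\section{Interpretation.\label{s:interp}}

Take a fixed state with $u\in Q$ and $|u|^2=K$. The score of an agent's leader has mean $M_K$, and by symmetry each open history contributes $M_K/K$ to it. If $u(\mu)=0$, the choice of leader is independent of column $\mu$. In both cases the mean vote at $\mu$ is $u(\mu)r_K$. For $s=2$ this gives $r_K=4^{-K}\binom{2K}{K}$, in agreement with~\cite{acosta,WW}.

\begin{lemma}\label{l:pos}
The sequence $r_K$ is strictly decreasing, and $M_{K+1}-M_K\ge c/\sqrt{K+1}$. As $K\to\infty$,
\[
r_K\sim\gamma K^{-1/2},\qquad g_K\sim\tfrac12\gamma K^{-3/2},
\]
where $\gamma$ is the expected maximum of $s$ independent standard Gaussians.
\end{lemma}

\begin{proof}
A mean of $K+1$ signs is the average of the means obtained by leaving one out. Convexity of the maximum gives $r_{K+1}\le r_K$. The inequality is strict because the $s$ sequences can have equal sums without being identical.

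If $J$ walks share the maximum after $K$ steps, the maximum falls by one when all $J$ step down, and otherwise rises by one. Hence $d_K=M_{K+1}-M_K=\E(1-2^{1-J})>0$. By the local limit theorem, $\sqrt K\Pr(J=2)$ has a positive limit and $\Pr(J\ge3)=O(1/K)$. Since $M_K\sim\gamma\sqrt K$, it follows that $d_K\sim\gamma/(2\sqrt K)$. Finally, $g_K=(M_K-Kd_K)/(K(K+1))$. \qed
\end{proof}

Once the tables are drawn, all randomness comes from ties. Call an agent \emph{$b$-undecided} if its tables 1 and 2 are both leaders and vote $b$ and $-b$ respectively.

\begin{lemma}\label{l:ties}
In a state with $u\in Q$ which is an opening or has $K\ge2$, an agent is $b$-undecided with probability at least $c/\sqrt P$. If $N\ge CP^{3/2}$, then with high probability every such state has at least $cN/\sqrt P$ such agents, for both values of $b$.
\end{lemma}

\begin{proof}
Let $\eta=u(\mu)$ and $n=K-|\eta|$, and let $p_n$ be the law of a sum of $n$ signs. Require that the two tables have a common score $x\ge0$ and that no other table exceeds it. The probability is at least
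\[
2^{-s}\sum_{x\ge0}p_n(x-\eta)p_n(x+\eta)\ge2^{-s-1}p_{2n}(2\eta)\ge c/\sqrt P .
\]
The second claim follows from Chernoff's bound and a union over the $P3^P$ states. \qed
\end{proof}

The histories are the vertices of the de Bruijn graph, whose edges are the $2P$ words of length $m+1$. The next lemma is deterministic. It says that a strict path cannot linger, whatever happens at the openings.

\begin{lemma}\label{l:path}
Consider $P$ consecutive steps of a strict path, with $m\ge2$.

(a) For any vector $v$ and $L\ge1$, at most $65mL$ of the steps have $|u_t-v|^2\le L$.

(b) No history occurs more than $2m+6$ times. At most $CP/m$ steps are spent at histories which occur more than $h=3+4\sqrt{(m+1)\ln m}$ times.
\end{lemma}

\begin{proof}
Take any segment $t_0\le t<t_1$, of length $\ell$, and put $\Delta=u_{t_1}-u_{t_0}$. For a word $x$ of length $j$, let $n_j(x)$ count the steps with $(w_{t-j+1},\dots,w_t)=x$. For $j\le m$, let $\Delta_j(x)$ be the average of $\Delta$ over the histories ending in $x$. Let $\beta_j(x)$ be the indicator that $\mu_{t_0}$ ends in $x$, minus the same indicator for $\mu_{t_1}$. Counting the sum and the difference of the two continuations of $x$ gives
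\[
2n_{j+1}(x,b)=n_j(x)+\beta_j(x)+b\,2^{m-j}\Delta_j(x).
\]
By iteration, the number of traversals of the edge $e$ is
\begin{equation}\label{e:count}
n(e)=\frac{\ell}{2P}+\frac12\sum_{j=0}^m e_{j+1}\Delta_j(e_1,\dots,e_j)+R(e),
\end{equation}
where $R(e)=\sum_j2^{j-m-1}\beta_j(e_1,\dots,e_j)$. We have $|R(e)|\le1$ and $\|R\|_2\le\sqrt2\sum_{i\ge1}2^{-i/2}<\sqrt{12}$.

For a uniformly random $e$, the middle term of (\ref{e:count}) is a martingale. Its increments are bounded by 1, and its variance is at most $(m+1)|\Delta|^2/(4P)$. Since $n(e)^2\ge n(e)$, we get for $\ell\le P$
\[
\frac\ell2\le\sum_e\Bigl(n(e)-\frac{\ell}{2P}\Bigr)^2\le(m+1)|\Delta|^2+24 .
\]
Two times counted in (a) have $|\Delta|^2\le4L$, so they are at most $8(m+1)L+48$ apart. This proves (a).

For $\ell=P$, (\ref{e:count}) gives $n(e)\le m+3$. By Azuma's inequality, at most $2P/m^2$ edges have $n(e)>h/2$. Each history has two outgoing edges, and (b) follows. \qed
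\end{proof}

Equation (\ref{e:count}) also shows that every history recurs whenever $u_t$ stays bounded.

\section{The period-two rule.\label{s:rule}}

\noindent\emph{Proof of theorem~\ref{t:rule}(a).}
Fix a closing state with $u\in Q$. Let $\eta=u(\mu)$, and let $u'$ be $u$ with $\eta$ subtracted from coordinate $\mu$. Whichever leader an agent plays, its vote $X$ satisfies
\begin{equation}\label{e:W}
\eta X\ge W:=\max_k a_k\cdot u-\max_k a_k\cdot u' .
\end{equation}
Here $|W|\le1$ and $\E W=M_K-M_{K-1}\ge c/\sqrt P$. By Hoeffding's inequality, the sum of $W$ over the agents exceeds half its mean except with probability $e^{-cN/P}$. For $N\ge CP^2$ this bound survives a union over the $P3^P$ states. The game is then strict by induction on $t$. The numbers of openings and closings up to time $t$ differ by $K_t\le P$, which gives the frequencies. \qed

\medskip
\noindent\emph{Proof of theorem~\ref{t:rule}(b).}
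We use the ties to lead the game once through every history, choosing the route so that the closing at $\mu_0$ has the wrong sign. The choice is made by the method of conditional expectations.

\emph{Routes with many free steps.} Suppose that a set of binary words of length $L$ has more than $\sum_{j<n}\binom Lj$ elements. Then a word can be built letter by letter, each letter being either prescribed or declared free on the basis of the earlier ones, so that at least $n$ letters are free and the result is always in the set.

This is the Sauer--Shelah induction. Split the set by its first letter. If one part exceeds $\sum_{j<n}\binom{L-1}j$, prescribe that letter. Otherwise, by Pascal's rule, both parts exceed $\sum_{j<n-1}\binom{L-1}j$, and the letter can be left free.

The graph has $2^{P/2-m}$ Hamiltonian cycles~\cite{AEB}. Start them at $\mu_0$ and fix the more common first outcome $w_0$. At least $2^{P/4-m}$ words $(w_1,\dots,w_{3P/4})$ extend to such a cycle. We can therefore build a Hamiltonian cycle with at least $cP$ free steps at times $1\le t\le3P/4$. After that time we prescribe any completion.

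\emph{Choice of the free steps.} Reveal column $\mu_t$ at time $t$. For $t<P$ it is independent of everything revealed before. Let $U_i^t\in\mathbb Z^s$ be the scores of agent $i$, and let $b_i=w_0a_i^{\mu_0}\in\{\pm1\}^s$. Write $k(U)$ for the first index maximizing $U$. Define
\[
F_t(b,U)=\E\,b_{k(U+S)},\qquad V_t=\sum_iF_t(b_i,U_i^t),
\]
where $S$ consists of $s$ independent sums of $P-t$ signs.

If ties at time $P$ go to the lowest index, then $V_P=w_0A_P$, and strictness requires $V_P>0$. Initially $\E V_1=Nr_P\le CN/\sqrt P$ and $\mathrm{Var}\,V_1\le N$.

For $1\le t<P$, the outcome $\pm1$ changes $V_t$ by
\[
I_t^\pm=\sum_i\bigl[F_{t+1}(b_i,U_i^t\pm a_i^{\mu_t})-F_t(b_i,U_i^t)\bigr].
\]
Given the past, the terms are independent and centered. They are bounded by $C/\sqrt{P-t}$, because a bounded change of $U$ matters only if two coordinates of $U+S$ are within a bounded distance. At a free step we take the outcome with the smaller increment. The increment then has conditional mean $-\frac12\E|I_t^+-I_t^-|$. At a prescribed step its conditional mean is zero. In both cases its conditional variance is at most $CN/(P-t)$.

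Call agent $i$ \emph{sensitive} if $b_i=(1,-1,\dots,-1)$ and all its scores are at most $B\sqrt P$ in modulus. For a large constant $B$ and any fixed $u\in Q$, this has probability at least $2^{-s-1}$ by Chebyshev's inequality. By Chernoff's bound, with high probability there are at least $cN$ sensitive agents for every $u\in Q$.

Let $t\le3P/4$ and write $I_t^+-I_t^-=\sum_i\zeta_i$. The $\zeta_i$ are conditionally independent, symmetric and bounded by $C/\sqrt P$. With probability $2^{-s}$ we have $a_i^{\mu_t}=b_i$. For a sensitive agent this implies
\[
\zeta_i\ge2\Pr\Bigl(U_{i1}^t+S_1=\max_{k>1}(U_{ik}^t+S_k)\Bigr)\ge c/\sqrt P .
\]
The last step is the local limit theorem: each $S_k$ now has $P-t-1\ge P/4-1$ terms, and all scores have the same parity.

With $cN$ sensitive agents, $\sum\zeta_i$ thus has second moment at least $cN/P$ and fourth moment at most $C(N/P)^2$. H\"older's inequality gives $\E|\sum\zeta_i|\ge c\sqrt{N/P}$.

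The free steps contribute a total drift of at most $-c\sqrt{NP}$. The martingale part of $V_P$ has variance at most $CNm$. Hence, with high probability,
\[
V_P\le CN/\sqrt P-c\sqrt{NP}.
\]
This is negative when $N/P^2$ is below a small constant.

\emph{The route is possible.} At each time $t<P$, the sum of the votes under the lowest-index rule is, given the past, a sum of $N$ fair signs. With high probability all these sums are at most $2\sqrt{N\ln P}$ in modulus. By lemma~\ref{l:ties}, undecided agents can move each of them by $cN/\sqrt P$ in either direction, which is larger. So both outcomes are possible at every step of the route, and some resolution of the ties breaks the rule at time $P$. \qed

\section{Width of the peaks.\label{s:width}}

There are at most $P6^P$ strict paths of $P$ steps. We prove estimates for one fixed path which fail with probability at most $e^{-6P}$. They then hold for all paths, including the one which the game selects. Throughout this section $m$ is large.

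Fix such a path, without reference to the tables. Call a step \emph{regular} if
\[
K_t\ge\kappa:=\varepsilon P/(260m).
\]
By lemma~\ref{l:path}(a), at most $\varepsilon P/4$ steps are not regular. Let $X_t$ be the vote of one agent in the state $(\mu_t,u_t)$. The vector $(D_t)$ is a sum of $N$ independent copies of $(X_t-\E X_t)$.

\begin{lemma}\label{l:cov}
The covariance matrix of the $X_t$ at regular steps has norm at most $C_\varepsilon m$. Its restriction to any $n\ge P/m$ regular steps with distinct histories has at least $n/2$ eigenvalues not smaller than $1/9$.
\end{lemma}

\begin{proof}
Let $T_t$ be the event that two of the agent's scores at step $t$ differ by at most 8. Put
\[
L_{tt'}=1+\min(|u_t-u_{t'}|^2,|u_t+u_{t'}|^2).
\]
For regular steps we have $L_{tt'}\le3\max(K_t,K_{t'})$, and we claim that
\begin{equation}\label{e:pair}
p_{tt'}:=\Pr(T_t\cap T_{t'})\le C(\kappa L_{tt'})^{-1/2}.
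\end{equation}

We sum over the pairs of tables responsible for the two events. If the pairs differ, each contains a table absent from the other. Conditioning on all the remaining tables gives the bound $C/\sqrt{K_tK_{t'}}$, which suffices.

If the pair is the same, divide the coordinates into four classes: $u_t=u_{t'}\ne0$, $u_t=-u_{t'}\ne0$, only $u_t$ nonzero, and only $u_{t'}$ nonzero. The two score differences are $S_1+S_2+S_3$ and $S_1-S_2+S_4$, where the $S_j$ are independent sums over the classes. Given any two of these sums, the event confines the other two to a bounded number of values. If $n'\ge n''$ are the two largest class sizes, its probability is therefore at most $C/\sqrt{(n'+1)(n''+1)}$.

Now $3n'\ge\max(K_t,K_{t'})$. If the largest class is the first or second, then $L_{tt'}\le1+6n''$. Otherwise $\kappa\le3n''$. In both cases (\ref{e:pair}) follows.

Apply lemma~\ref{l:path}(a) with $v=\pm u_t$. For fixed $t$, the $j$th smallest $L_{tt'}$ is at least $j/(130m)$. So the $j$th largest $p_{tt'}$ is at most $C_\varepsilon m/\sqrt{Pj}$, and
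\begin{equation}\label{e:sums}
\sum_{t'}p_{tt'}\le C_\varepsilon m,\qquad\sum_{t,t'}p_{tt'}^2\le C_\varepsilon m^3 .
\end{equation}

Let $Y_t$ be the vote obtained, with the same ranking, after setting coordinate $\mu_t$ of $u_t$ to zero. It has mean zero given everything except column $\mu_t$. The remainder $Z_t=X_t-Y_t$ is bounded by 2 and vanishes outside $T_t$. Thus $|\E Z_tZ_{t'}|\le4p_{tt'}$.

If $\mu_t\ne\mu_{t'}$, condition on the rankings and on all columns except these two. Suppose that the scores at step $t$, computed without the two columns, differ pairwise by more than 4. Then the table used in $Y_t$ is determined. So $Y_t$ does not depend on column $\mu_{t'}$, and $Y_tY_{t'}$ has conditional mean zero. The same holds with $t$ and $t'$ exchanged. If neither condition holds, both $T_t$ and $T_{t'}$ occur. Therefore $|\E Y_tY_{t'}|\le p_{tt'}$.

By (\ref{e:sums}) and lemma~\ref{l:path}(b), the second-moment matrices of $Y$ and $Z$ have absolute row sums at most $C_\varepsilon m$. This gives the bound on the norm.

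On $n$ steps with distinct histories, $\mathrm{Cov}\,Y$ differs from the identity by a matrix of squared Frobenius norm at most $C_\varepsilon m^3$. So at most $C_\varepsilon m^3$ of its eigenvalues are below $1/2$. The trace of $\mathrm{Cov}\,Z$ is at most $Cn/\sqrt\kappa$, so at most $Cn/\sqrt\kappa$ of its eigenvalues exceed $1/9$. On a subspace of dimension at least $n/2$, the standard deviation of $\lambda\cdot X$ is then at least $(2^{-1/2}-1/3)|\lambda|\ge|\lambda|/3$. The min-max principle completes the proof. \qed
\end{proof}

\noindent\emph{Proof of theorem~\ref{t:width}.}
\emph{Upper bound on a fixed path.} Let $\lambda$ be a unit vector indexed by the regular steps. The variable $\lambda\cdot(X-\E X)$ is bounded by $2\sqrt P$ and has variance at most $C_\varepsilon m$. By Bernstein's inequality,
\[
\lambda\cdot D\le C_\varepsilon(\sqrt{mNP}+P^{3/2})
\]
except with probability $e^{-6P}$. Apply this to a $1/2$-net of the sphere with at most $5^P$ points. Since $N\ge P^2$, we obtain $\sum D_t^2\le C_\varepsilon mNP$ over the regular steps. After enlarging $C_\varepsilon$, at most $\varepsilon P/2$ of them violate the bound in (a).

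\emph{Lower bound on a fixed path.} Suppose that $\varepsilon P/2$ regular steps have $|D_t|\le\delta\sqrt N$. By lemma~\ref{l:path}(b), they include $n=\lceil\varepsilon P/(4h)\rceil\ge P/m$ steps with distinct histories. Fix a set of $n$ regular steps with distinct histories. Let $\Sigma$ and $\varphi$ be the covariance matrix and the characteristic function of $X$ on this set.

We use Esseen's method~\cite{esseen}. The indicator of $|x|\le1$ is bounded by a constant times $\int_{-1}^1(1-|z|)e^{izx}dz$. Hence
\[
\Pr\bigl(\max|D_t|\le\delta\sqrt N\bigr)\le C^n\!\int_{[-1,1]^n}\Bigl|\varphi\Bigl(\frac z{\delta\sqrt N}\Bigr)\Bigr|^Ndz .
\]
Put $\lambda=z/(\delta\sqrt N)$ and let $X'$ be an independent copy of $X$. As $\delta\sqrt N\ge P$, we have $|\lambda\cdot(X-X')|\le2$. The inequality $\cos y\le1-2y^2/\pi^2$, valid for $|y|\le\pi$, gives
\[
|\varphi(\lambda)|^2=\E\cos\lambda\cdot(X-X')\le1-\tfrac4{\pi^2}\lambda^{T}\Sigma\lambda .
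\]
The integrand is therefore at most $\exp(-z^T\Sigma z/5\delta^2)$. Multiply it by $e^{n-|z|^2}\ge1$ and extend the integral to $\mathbb R^n$. By lemma~\ref{l:cov}, the probability is at most
\[
C^n\det(I+\Sigma/5\delta^2)^{-1/2}\le(C\delta)^{n/2}.
\]
This is below $e^{-6P}$ for the stated $\delta$, if $C_\varepsilon$ is large. There are at most $2^P$ choices of the set.

\emph{Infinite times.} Divide time into blocks of $P$ steps. Call a block bad if, with its rankings, one of the estimates above fails for some strict path. A union over paths, nets and sets shows that this has probability at most $2e^{-2P}$.

By Markov's inequality, with high probability the tables make the conditional probability of a bad block at most $e^{-P}$. Given the tables, these events are independent and equally likely, because they depend only on the rankings of the block and not on the actual state. So bad blocks have frequency at most $e^{-P}$.

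By theorem~\ref{t:rule}(a) the actual path is strict. In every other block it therefore has at most $3\varepsilon P/4$ exceptional steps for each bound. This proves (a) and (b).

\emph{Smoothness.} Given the tables and the state, the attendance is a sum of independent Bernoulli variables. Unless the step is a closing with $K=1$, lemma~\ref{l:ties} shows that its variance is at least $cN/\sqrt P$. Such a law is unimodal, with largest atom at most $CP^{1/4}N^{-1/2}$. For a unimodal law this atom equals the total variation distance to its unit shift.

The long-run histogram of the finite chain is a mixture of these laws. Steps with $K=1$ have frequency at most $65m/P$ by lemma~\ref{l:path}(a). This proves (c). \qed

\medskip
\noindent\emph{Proof of corollary~\ref{c:res}.}
Use theorem~\ref{t:width} with $\varepsilon/2$. By lemma~\ref{l:pos}, at regular closings
\[
cNP^{-3/2}\le Ng_{K_t}\le C_\varepsilon Nm^{3/2}P^{-3/2}.
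\]
Outside the exceptional steps, $|D_t|\le\sqrt N\,2^{o(m)}$ by (a) and $|D_t|\ge\sqrt N\,2^{-o(m)}$ by (b). The corresponding bounds on the ratio are both $2^{(3-\theta)m/2+o(m)}$. \qed

\section{Fixed memory.\label{s:fixed}}

We now prove theorem~\ref{t:fixed}.

\emph{The limit.} By lemma~\ref{l:ties}, $v_x>0$ at openings, so both outcomes have positive probability in (\ref{e:coin}). To prove irreducibility, take a strict path from $(\mu_0,0)$ to $x$. Choose an integer $q$ larger than all its edge counts, and a spanning tree directed towards $\mu_0$.

Prescribe the future exits from each history as follows. First close it if it is open. Then use pairs of opposite outcomes until both edges have been used $q$ times. At histories other than $\mu_0$, let the last exit be the tree edge. In a balanced directed multigraph, an ordering of the exits whose last edges form such a tree defines an Euler circuit from the root~\cite{AEB}. So the path extends strictly to $(\mu_0,0)$, and the chain is irreducible.

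Sum over the agents. The vector $N^{-1/2}\sum_i(f_{x,i}-\E f_x)$ converges in law to $G$, and $N^{-1}\sum_i(1-f_{x,i}^2)\to v_x$. By Skorokhod's theorem we may take the convergence to be almost sure. Given the tables, the votes are independent and bounded. So the law of $D/\sqrt N$ in state $x$ tends to $\mathcal N(G_x,v_x)$.

Together with theorem~\ref{t:rule}(a), this shows that the transition matrix converges to that of the limiting chain. The stationary law is continuous at an irreducible matrix, and the ergodic theorem gives (\ref{e:mix}). In particular, with $\eta_x$ and $K_x$ the values of $\eta$ and $K$ in state $x$,
\begin{equation}\label{e:vol}
\frac{\sigma^2}{N^2}\Rightarrow\frac14\sum_{x:\ \eta_x\ne0}\pi_G(x)\,r_{K_x}^2 .
\end{equation}

\emph{Part (a).} Take openings $x,y$ with different histories. The centered variables $f_x$ and $f_y$ differ with positive probability, as is seen by taking all $s$ tables equal. Hence $G_x\ne G_y$ almost surely. A finite mixture of normal laws determines its components~\cite{teicher}, so the central peak is not normal.

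\emph{Part (b).} Let $\omega\in\{\pm1\}^P$. For an opening $x$ with history $\mu$, the choice of leader is independent of column $\mu$. Therefore
\[
\mathrm{Cov}\Bigl(f_x,\sum_k a_k\cdot\omega\Bigr)=\omega_\mu .
\]
A vector of such covariances lies in the support of $G$, which is a linear space. Along its large negative multiples, (\ref{e:coin}) tends to the deterministic rule that always opens $\mu$ with the outcome $\omega_\mu$. Every limit point of $\pi_G$ is stationary for this rule.

For $\omega\equiv1$, all closings on a periodic orbit have $\eta=1$, so the right-hand weight tends to $1/2$. For $\omega\equiv-1$ it tends to 0. The weight is continuous on the connected support of $G$, which proves (b).

\emph{Part (c).} The rule $\omega$ is a rotor walk, and it has a single periodic orbit in $\mathcal X$. This is an instance of a known property of such walks~\cite{toth}. We include a direct argument.

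On a periodic orbit every history is visited, and $u(\mu)\in\{0,\omega_\mu\}$. On two such orbits choose openings $(\mu_0,u)$ and $(\mu_0,u')$. Take strict paths to them from $(\mu_0,0)$, each ending with a full period, with edge counts $n$ and $n'$. Add a constant to $n'-n$ to obtain a circulation $z$ that vanishes on the two edges leaving $\mu_0$. Then
\begin{equation}\label{e:z}
z(\mu,\omega_\mu)-z(\mu,-\omega_\mu)=|u'(\mu)|-|u(\mu)| .
\end{equation}
So the two integer values of $z$ leaving a history never have opposite signs.

Let $H$ be the set of histories with positive outflow. The flow from $H$ to its complement is nonnegative, and the flow back is nonpositive. They are equal, so no positive edge leaves $H$. By (\ref{e:z}), the last exit of the second path from any $\mu\in H$ is a positive edge. But successive last exits lead to $\mu_0\notin H$. Hence $H$ is empty. By symmetry $z=0$, and $u=u'$.

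Now take an Euler circuit from $\mu_0$, and let $\omega$ be its first exits. This circuit is the periodic orbit of $\omega$. Choose a constant history $\nu\ne\mu_0$. The circuit opens $\nu$ along its loop and closes it at the next step.

Reverse $\omega_\nu$. The walk skips the loop on its first lap and follows the same circuit afterwards. Now $\nu$ is open at all times except between its two consecutive visits. The value of $K$ is unchanged at the closing of $\nu$, and is larger by one at every other closing. Since $r_K$ decreases strictly, the two rules give different values in (\ref{e:vol}). That expression is thus a continuous nonconstant function on the support of $G$. \qed

\medskip
The runs in~\cite{CPG} initialize the scores with a prescribed string of outcomes. Theorem~\ref{t:fixed} holds for any fixed string, with $\mu_0$ its first history. Indeed, $\E\max_ka_k\cdot u$ is even and convex in each coordinate, and because of ties it increases strictly when a coordinate goes from 0 to 1. So (\ref{e:W}), with $\eta=\mathrm{sgn}\,u(\mu)$, has $\E W>0$ at every integer closing state. A union bound over a finite box shows that, with probability tending to one, every visit reduces a nonzero $|u(\mu)|$. All histories recur, so $u$ enters $Q$. The Euler circuit argument then leads it into $\mathcal X$.

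\section{Conclusions.\label{s:conc}}

The efficient regime is not described by $\rho$ alone. Period-two dynamics becomes exact when $N$ reaches the order $4^m$. This is far below the doubly exponential populations for which it had been established, and far above the scale $2^m$ at which it becomes typical. The side peaks are resolved from $8^{m+o(m)}$ onwards.

The weight $1/2$ of the central peak found in~\cite{CPG} is exact. Its Gaussian shape and the equal weights of the two sides are not exact for a given sample at fixed memory, and the apparent self-similarity stops after two levels. The disorder of order $\sqrt N$ in the tables biases the openings for ever, and through them it changes $\sigma^2$ at order $N^2$. This accounts for the spread between samples observed in~\cite{manuca}. It also shows that the unbiased chain of the full strategy game is not the large-$N$ limit of the real one.

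Some questions remain. Theorem~\ref{t:rule}(b) shows that violations are possible below $4^m$, but does not give their frequency. For $2<\theta<5/2$, theorem~\ref{t:width}(c) shows that the histogram is smooth on the scale of the typical spacing. For $5/2\le\theta<3$ we have proved only that the attendance lies many spacings away from its own peak. We have not determined the limiting shape of the peaks when $m\to\infty$.

\end{document}
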